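# Minimal Freezing and the Speed of the Loop Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop algorithm for vertex models has free parameters, which Evertz and Marcu fixed by a heuristic principle of minimal freezing. We prove that for the F model this principle is an exact criterion. At every temperature, the relaxation time on the $L\times L$ torus is polynomial in $L$ if freezing is minimal, and at least $\exp(\gamma L^{1/4})$ for every other choice of the parameters. At the Kosterlitz–Thouless point we also prove that the optimal algorithm has dynamical exponent $z\ge1$. The measured value $0.71(5)$ is therefore not the asymptotic one.

## 1. Introduction

Near a critical point, the cost of a Monte Carlo simulation is set by the relaxation time $\tau$ of its slowest mode. On a lattice of linear size $L$ one usually expects $\tau\propto L^z$. Cluster algorithms are designed to make $z$ small.

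For vertex models the standard cluster method is the loop algorithm of Evertz, Lana and Marcu [1,2,3]. It is built in the framework of Kandel and Domany [4], which leaves free parameters. Evertz and Marcu [1] conjectured that one should freeze as few vertices as possible, and tested this on the F model. With minimal freezing they measured $z=0.71(5)$ at the transition. With excess freezing they found $z=0.77(6)$, $0.99(6)$ and $1.90(5)$, and in two cases growth faster than a power.

Rigorous work has concentrated on other Markov chains. Glauber and directed-loop dynamics are slow in parts of the ordered phases [5]. Polynomial-time approximation of the partition function was obtained in part of the disordered phase by Cai, Liu and Lu [6], and in all of it by Chen and Liu [7]. Some loop algorithms for quantum spins are known to mix rapidly [8]. We know of no proof of the minimal freezing principle.

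Here we prove a sharp form of it: minimal freezing is the only choice with a polynomial relaxation time. The main new argument shows that any excess freezing creates a giant cluster in a suitable flux sector, and so traps the simulation there. The polynomial bounds adapt methods from [9] and [10]. The bound $z\ge1$ combines the idea of Li and Sokal [11] with recently proved static exponents [12].

We first define the algorithm and state the results. Next we treat excess freezing, and then minimal freezing in the massless and massive phases. Finally we consider the transition point.

## 2. The F Model and the Loop Algorithm

We work on the $L\times L$ torus, with $L$ even and $N=L^2$ vertices. A configuration $\sigma$ puts an arrow on each bond, with two arrows entering each vertex. There are three types of vertex:

- $a$-vertices have arrows right and up, or left and down;
- $b$-vertices have arrows right and down, or left and up;
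- $c$-vertices are the remaining two.

The F model $\pi$ has weights $a=b=e^{-K}$ and $c=1$, with $K\ge0$. Its transition is at $K_c=\ln2$.

A *break-up* joins the four bonds at a vertex into two strands, each with one incoming and one outgoing arrow. The three break-ups are the two corners, ll–ur and ul–lr, and the straight one. *Freezing* joins all four bonds. The parameters $q_i\ge0$ of [1] satisfy
$$q_1+q_5+q_6=a,\qquad q_2+q_4+q_6=a,\qquad q_3+q_4+q_5=1 .$$
Given $\sigma$, each vertex independently makes a decision with the following probabilities.

| type | freeze | ll–ur | ul–lr | straight |
|---|---|---|---|---|
| $a$ | $q_1/a$ | 0 | $q_5/a$ | $q_6/a$ |
| $b$ | $q_2/a$ | $q_4/a$ | 0 | $q_6/a$ |
| $c$ | $q_3$ | $q_4$ | $q_5$ | 0 |

Let $G$ record the decisions, together with the types of the frozen vertices. It partitions the bonds into $k(G)$ clusters. Given $G$, the configuration is uniform among the $2^{k(G)}$ that differ by cluster flips.

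The multi-cluster algorithm flips each cluster with probability $1/2$. The single-cluster algorithm of [1] flips the cluster $C_0$ of a random bond.

Given $G$, expand an observable $f(\sigma)$ in products of cluster signs, with coefficients $\hat f_G(A)$ indexed by sets $A$ of clusters. The two Dirichlet forms are
$$D(f)=E\operatorname{Var}(f\mid G)=E\sum_{A\ne\emptyset}\hat f_G(A)^2,\qquad D_1(f)=E\sum_A\frac{|\bigcup A|}{N}\,\hat f_G(A)^2 .$$
The inverse spectral gaps are $\tau=\sup_f\operatorname{Var}f/D(f)$ and $\tau^{\rm cl}=\sup_f\operatorname{Var}f/D_1(f)$. Hence
$$\tau/2\le\tau^{\rm cl}\le N\tau. \tag{1}$$
As in [1], the single-cluster time in sweeps is $\tau_1=\tau^{\rm cl}E|C_0|/(2N)$.

## 3. Choice of the Free Parameters

Freezing is *minimal* when
$$q_1=q_2=0,\qquad q_3=\max(0,1-2a).$$
Throughout, $\gamma$ and $C$ are positive constants that depend only on $K$ and the $q_i$, and $L$ is large.

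**Theorem 1.** *Fix $K\ge0$ and the parameters $q_i$.*

*(i) If freezing is not minimal, then $\tau\ge\exp(\gamma L^{1/4})$.*

*(ii) If freezing is minimal, then $\tau\le CL^6$ for $K\le K_c$, and $\tau\le CL^2\log^2L$ for $K>K_c$.*

By (1), the same dichotomy holds for the single-cluster algorithm.

**Theorem 2.** *At $K=K_c$ with minimal freezing, both $\tau$ and $\tau_1$ are at least $L^{1-o(1)}$.*

## 4. Excess Freezing

We use two elementary facts. First, taking $f=1_S$ shows that if $\pi(S)\le1/2$, then
$$\tau\ge\frac1{2P(\text{leave }S\text{ in one step}\mid\sigma\in S)}. \tag{2}$$
Second, suppose that each of $n\ge2$ classes merges with another one with probability at least $\delta$. Then the new number $n'$ of classes satisfies
$$E(n'-1)\le(1-\delta/2)(n-1). \tag{3}$$

### 4.1 Freezing of $a$- or $b$-vertices

Suppose $q_1>0$; the case $q_2>0$ is its mirror image. Let $S$ consist of the two configurations with only $a$-vertices. Then $\pi(S)\le1/2$ by reflection, and leaving $S$ requires $k(G)\ge2$.

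Generate $G$ by first breaking up all vertices and then freezing in $L$ independent rounds. In each round a vertex freezes with probability at least $q_1/(aL)$.

The bonds between two neighbouring diagonals $x+y=j$ and $x+y=j+1$ form a cycle of length $2L$. By the ice rule, a cluster has equally many bonds in each of these $L$ cycles. So if there are at least two clusters, each one meets another at $L/2$ or more vertices. It then merges in the next round with probability at least $\delta=1-e^{-q_1/2a}$.

By (3), $P(k(G)\ge2)\le2N(1-\delta/2)^L$. Now (2) gives $\tau\ge e^{\gamma L}$.

### 4.2 Excess freezing of $c$-vertices

Now let $q_1=q_2=0$. Then $q_4=q_5=(1-q_3)/2$, and freezing is non-minimal exactly when $q_3>0$ and $q_6>0$. If $q_3=1$, the set of $c$-vertices never changes and $\tau=\infty$. So we may assume
$$0<q_3<1,\qquad 0<s:=q_6/a<1 .$$
Give every vertex an independent coin, which shows "straight" with probability $s$ and "turn" otherwise. The coin decides the break-up at $a$- and $b$-vertices.

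A *slice* is a horizontal layer of vertical bonds. Row $t$ consists of the vertices between slices $t-1$ and $t$.

Let $m=\lfloor L^{1/4}\rfloor$, and fix an integer $h\ge4\big(\frac1{1-s}+2\big)$. Let $\Omega$ be the sector with $m$ down arrows in each slice and $hm+1$ left arrows in each column of horizontal bonds. Let $S$ consist of $\Omega$ and its arrow reversal. A reflection maps $S$ to a disjoint set, so $\pi(S)\le1/2$.

The *flux* of a cluster is the homology class of its arrows. By (2), the following proposition completes the proof of Theorem 1(i).

**Proposition 3.** *Given $\sigma\in\Omega$, with probability at least $1-e^{-\gamma m}$ all clusters but one have zero flux.*

**Step 1: the sector is a single spiral.** The down and left bonds, read upward and rightward, form a balanced subgraph of homology class $(hm+1,m)$. Its components are disjoint, so their classes are parallel. The total class is primitive, so there is only one component. It is therefore traced by a closed up-right walk.

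Start the walk in slice 0 at position $x_0$. Let $d_1,\dots,d_{mL}$ be the numbers of right steps in the successive rows that it visits. Give the walk the weight $\prod_i g(d_i)$, where $g(0)=1$ and $g(d)=a^{-2}$ for $d\ge1$.

Up to a constant, $\pi(\sigma)$ is $a^{-1}$ to the number of $c$-vertices. Every $c$-vertex is a corner of the walk, and $a\le1$. So the weight of $\sigma$ is at most that of the walk, with equality if the walk avoids itself.

The walk weights define a *reference law*. Under it, $x_0$ is uniform, and the $d_i$ are independent with law $\nu_\lambda(d)\propto g(d)\lambda^d$, conditioned on their sum. We choose $\lambda$ so that their mean is $h+1/m$. Call the walk *regular* if for all $i$
$$d_i\le m,\qquad \big|d_1+\dots+d_i-(h+1/m)i\big|\le L/(10m). \tag{4}$$
By the local limit theorem, the conditioning has probability at least $\gamma/\sqrt{mL}$. Since $(L/m)^2/(mL)\ge m$, Chernoff bounds show that (4) fails with probability at most $e^{-\gamma m}$.

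The walk makes $m$ *passes* of $L$ rows each. Each pass has one down bond, or *bead*, in every slice. For a regular walk, neighbouring beads in a slice are between $0.8L/m$ and $1.2L/m$ apart. In particular the walk avoids itself, and exactly $m$ walks trace its configuration.

It follows that the probability of any event given $\Omega$ is at most $2m$ times the reference probability that this event occurs or (4) fails. We work with the reference law until Step 5.

**Step 2: revealing the rows.** First reveal $x_0$ and the total displacement of each pass. Then reveal the steps and the decisions $G$ in rows $1,\dots,L/2$, one row at a time.

Suppose that (4) holds for the revealed data. A pass with $n\ge L/2$ remaining steps has remaining displacement $r=n(h+O(1/m))$. Its next step has law
$$P(d=j\mid\text{past})=\nu_\lambda(j)\,\frac{P_\lambda(d_1+\dots+d_{n-1}=r-j)}{P_\lambda(d_1+\dots+d_n=r)},$$
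where we may choose $\lambda$ to give mean $r/n$. By the local limit theorem, the ratio is at most $1+o(1)$ for all $j$, and equals $1+o(1)$ for $j\le m$. Since $\nu_\lambda$ is geometric on $j\ge1$, we obtain, conditionally on the past:

- **(a)** $P(d=j)\ge\gamma P(d\ge j)$ for $1\le j\le m$.
- **(b)** Each fixed value of $d$ has probability bounded below, and $d$ dominates a fixed bounded variable of mean at least $h/4$.

When a bead steps from $u$ to $u+d$ with $d\ge1$, the corners $u$ and $u+d$ are $c$-vertices. Call this step a *knot* if $d=1$, both corners are frozen, and vertex $u-1$ turns. A knot joins the bead to the two up bonds beside it in the slice below.

Let $\Theta$ be the first time at which one of the following occurs:

- the revealed data violate (4);
- a row contains $m$ consecutive straight coins;
- a pass has gone $m$ consecutive rows without a knot.

By (b), each step is a knot with conditional probability at least $\gamma$. Hence $P(\Theta\le L/2)\le e^{-\gamma m}$.

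**Step 3: classes without flux are small.** The *classes at time $t$* are the components formed by the decisions in rows $1,\dots,t$. The *charge* of a class is its number of up bonds minus its number of down bonds in a slice. It is the same in all slices $0,\dots,t$. Assume $m\le t<\Theta$.

Away from the walk, strands move only upward and to the right, by at most $m$ in each row. So a class meeting at most $m+1$ slices touches at most one pass. If it touches one, it stays within distance $3m^2$ of that pass's beads in those slices.

A class meeting exactly $m+1$ slices has positive charge. Otherwise it would contain a bead in each of them, always from the same pass. That pass has a knot in one of the $m$ intervening rows. In the slice below the knot, the class then has one down bond and at least two up bonds, a contradiction.

We claim that every class meeting at least $m+1$ slices has positive charge. This was just shown for $t=m$. If it holds at time $t$, then no charge is negative, because a charged class meets all $t+1$ slices. A class at time $t+1$ that meets more than $m+1$ slices contains a class at time $t$ that meets at least $m+1$. Charges add under merging, so the claim follows by induction.

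This has two consequences. The number $n_t$ of charged classes is nonincreasing. Also, an uncharged class meeting slice $t$ contains exactly one bead and one up bond there, at distance at most $3m^2$. Thus there is at most one uncharged up bond near each bead, and there are none elsewhere.

**Step 4: charged classes merge.** Suppose $n_t\ge2$, and fix a charged class $A$. We show that, with conditional probability at least some $\delta>0$, within $\lceil L/m\rceil+2$ rows either $A$ merges with another charged class or $\Theta$ occurs.

A *front* is a pair $x<x'$ of consecutive charged up bonds, exactly one of which belongs to $A$. Fronts exist. By Step 3 we have $x'-x\le3$, and $x'-x\le2$ if no bead lies between them.

An up bond $y$ at bounded distance from a bead $u$ can be *attached* to that bead in one row, with probability bounded below:

- If $y>u$, let the bead step to $y$.
- If $y<u$, let the bead step by one, and let vertex $y$ turn.

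In both cases, freeze the two corners and make all other nearby vertices straight. Then $y$, the old bead and the new bead are in one class. Any other nearby up bond either joins this class or continues straight upward.

Let $D_0$ be a large constant. If some bead is within distance $D_0$ of the front, two attachments join $x$ to $x'$, and we are done.

Otherwise, follow the front and the nearest bead on each side of it. In each row, let $\xi$ be the distance from $x'$ to the first turning coin strictly to its right. These variables are independent and geometric, with mean $\bar\xi=1/(1-s)$.

Call the row an *arrival* if the left bead steps to $x$ or beyond. Suppose there is no arrival, and the right bead enters the row to the right of $x'+\xi$. Then the strands from $x$ and $x'$ both leave the row within $[x,x'+\xi]$. Unless $A$ has merged, this interval contains a new front, which we follow next.

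By (b) and the choice of $h$, the steps of each bead dominate independent variables of mean at least $\bar\xi+2$, up to time $\Theta$. The strong law of large numbers then lets us choose $D_0$ so that, with probability at least $1/2$,
$$\sum_{i\le j}d_i\ge(\bar\xi+\tfrac74)j-\tfrac{D_0}2,\qquad \sum_{i\le j+1}\xi_i\le(\bar\xi+\tfrac14)j+\tfrac{D_0}2$$
for both beads and all $j\ge0$ up to that time. On this event the right bead never interferes. The left bead starts at distance at most $1.2L/m$, so it arrives within $\lceil L/m\rceil$ rows, unless a merger or $\Theta$ comes first.

Given the past and an arrival, (a) shows that with probability at least $\gamma$ the bead either lands exactly on $x$ or violates (4). If it lands on $x$, then with probability $q_3s$ that corner is frozen and vertex $x'$ is straight. One attachment now joins $x'$ to the bead, and hence to $x$. This proves the claim.

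**Step 5: conclusion.** Apply (3) to $(n_t-1)1\{\Theta>t\}$, counting every class as merged when $\Theta$ occurs. There are at least $m/4$ disjoint rounds between times $m$ and $L/2$, so
$$P(n_{L/2}\ge2,\ \Theta>L/2)\le L(1-\delta/2)^{m/4}.$$

Thus, outside an event of probability $e^{-\gamma m}$, exactly one cluster of $G$ has nonzero vertical flux. This cluster contains every bond of slice $L/2$ that is farther than $3m^2$ from the beads.

Return to the true law given $\Omega$, which is translation invariant. By a union bound, the same statement holds for all slices at once. We may also assume that the walk is regular and that no row has $m$ consecutive straight coins.

Every other cluster then lies within horizontal distance $4m^2$ of the walk. This neighbourhood is an annulus, so the flux of such a cluster is a multiple of $(hm+1,m)$. Its vertical flux is zero, so its whole flux is zero. ∎

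## 5. Minimal Freezing in the Massless Phase

For $K\le K_c$ nothing is frozen, and the clusters are loops. The law of $G$ is
$$\mu(G)=Z^{-1}\,2^{k(G)}\prod_v p(G_v),$$
where $p$ is $(q_4,q_5,q_6)$ normalized to sum to one. This formula makes sense on any 4-regular multigraph.

For a function $F(G)$, let $\bar F_u$ be its average over $G_u$ with weights $p$.

**Proposition 4.** *On a 4-regular multigraph with $n$ vertices,*
$$\operatorname{Var}_\mu F\le16n^2\sum_uE(F-\bar F_u)^2 .$$

The proof fixes one variable at a time and controls the resulting corrections by a quadratic form. This idea comes from the transport argument for matroids in [9].

*Proof.* By continuity, assume $p>0$. Order the vertices $v_1,\dots,v_n$, and let $\mathcal F_j$ be generated by the first $j$ break-ups. Put $\varphi=E[F\mid\mathcal F_1]-EF$. It suffices to show
$$E\varphi^2\le16n\sum_uE(F-\bar F_u)^2. \tag{5}$$
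Indeed, fixing break-ups gives a smaller 4-regular multigraph, so (5) bounds each of the $n$ martingale increments of $F$.

*Marks.* Fix a point $o$ on a bond at $v_1$. Let $N_u\in\{0,1,2\}$ be the number of strands at $u$ that lie on the loop through $o$.

Removing $u$ leaves some closed loops and two arcs. The arcs pair the four bonds of $u$ in a pattern $P^*$. They form two loops if $G_u=P^*$, and one loop otherwise. Therefore
$$N_u\,2^{k(G)}\ \text{ does not depend on }G_u. \tag{6}$$

Define
$$H_0=\varphi,\qquad \alpha_j=-\frac{E[H_{j-1}\mid\mathcal F_j]}{E[N_{v_j}\mid\mathcal F_j]},\qquad H_j=H_{j-1}+\alpha_jN_{v_j}.$$
If the denominator vanishes, then $v_j$ and $o$ are in different components of the reduced graph, since a connected component has an Euler tour. In that case the numerator vanishes too, and we set $\alpha_j=0$.

Place a *mark* of value $\varphi$ just beside $o$, and a mark of value $\alpha_j$ on each strand of $v_j$. Then $H_j$ is the sum of the marks placed so far on the loop through $o$.

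We have $E[H_j\mid\mathcal F_j]=0$, and in particular $H_n=0$. By (6), also
$$\sum_Pp(P)\,\alpha_j\big|_{G_{v_j}=P}=0. \tag{7}$$
So $\alpha_jN_{v_j}$ has conditional mean zero given all the other break-ups.

*The energy bound.* We claim that
$$E[\alpha_j^2N_{v_j}]\le8E\varphi^2. \tag{8}$$
For $j=1$ this follows from $N_{v_1}\ge1$, which also gives $|\alpha_1|\le|\varphi|$.

For $j\ge2$, put $w=v_j$. Repeat the construction with $w$ moved to the end of the order, and let $\alpha'$ be its new mark. By (7),
$$\alpha_j\,E[N_w\mid\mathcal F_j]=E[\alpha'N_w\mid\mathcal F_j].$$
By Cauchy–Schwarz, it is therefore enough to prove (8) when $w$ is last.

Fix the break-ups away from $w$. Consider orientations of the strands in which:

- $o$ is a source;
- $w$ has three outgoing arrows and one incoming arrow;
- exactly two marks, chosen among $\varphi$ and those at $v_1,\dots,v_i$, are sinks;
- there are no other sources or sinks.

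Let $R_i$ be the sum, over these orientations, of the product of the two sink values. Let $\Psi_i$ be the sum of $R_i$ over the break-ups away from $w$, with weights $\prod p$.

Then $\Psi_{i+1}\ge\Psi_i$. To see this, note that having exactly one sink at $v_{i+1}$ means having three incoming arrows there, whatever its break-up. Those terms cancel by (7). Terms with both sinks at $v_{i+1}$ are nonnegative.

Let $k'$ be the number of loops avoiding $w$. In $R_1$, the coefficient of $\varphi\alpha_1$ is at most $8\cdot2^{k'}\le4\cdot2^{k(G)}$, and the term in $\alpha_1^2$ is nonnegative. Hence
$$-\Psi_{n-1}\le-\Psi_1\le4Z\,E\varphi^2. \tag{9}$$

Now we evaluate $R_{n-1}$. If $o$ is on neither arc at $w$, the marks on its loop sum to zero. Then $R_{n-1}=0$ and $N_w=0$.

Otherwise $o$ splits one arc into two parts, with mark sums $x_1$ and $x_2$. Put $x=x_1+x_2$, and let $y$ be the mark sum of the other arc. Summing over the four choices of incoming arrow at $w$ gives
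$$R_{n-1}=2^{k'}(2x_1x_2+xy).$$
Write $p^*=p(P^*)$. The condition $E[H_{n-1}\mid\mathcal F_{n-1}]=0$ reads
$$2p^*x+(1-p^*)(x+y)=0.$$
So $x=(1-p^*)t$ and $y=-(1+p^*)t$ for some $t$. Using $2x_1x_2\le x^2/2$, we get
$$-2R_{n-1}\ge2^{k'}(1-p^*)(1+3p^*)t^2 .$$
On the other hand,
$$\sum_{G_w}p(G_w)\,2^{k(G)}\alpha_n^2N_w=2^{k'}\big[4p^*x^2+(1-p^*)(x+y)^2\big]=2^{k'}\,4p^*(1-p^*)t^2 .$$
This is at most $-2R_{n-1}$, because $4p^*\le1+3p^*$. Summing and using (9) proves (8).

Finally, $H_n=0$ and (7) give
$$E\varphi^2=E[F\varphi]=-\sum_jE\big[(F-\bar F_{v_j})\,\alpha_jN_{v_j}\big].$$
Cauchy–Schwarz, (8) and $N_u\le2$ now give (5). ∎

We apply this to $F(G)=E[f\mid G]$. Fix the break-ups away from $u$, and let $G^*$ have $G_u=P^*$, with loops $\ell$ and $\ell'$ at $u$.

Each of the other two break-ups selects one relative orientation of $\ell$ and $\ell'$. So it changes $F$ by $\pm\hat f_{G^*}(\{\ell,\ell'\})$.

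The conditional probability of $G^*$ is at least $p(P^*)$, which is positive for $K<K_c$. At $K_c$ the straight break-up has weight zero, but then $P^*$ is never straight. Indeed, an arc made of corners that starts and ends horizontally has odd length, and the torus is bipartite.

Each pair of loops shares at most $N$ vertices. Hence $\sum_uE(F-\bar F_u)^2\le CN\,D(f)$, and
$$\operatorname{Var}f=D(f)+\operatorname{Var}F\le CN^3D(f).$$
This proves Theorem 1(ii) for $K\le K_c$.

## 6. Minimal Freezing in the Massive Phase

For $K>K_c$, the decisions are the two corners, each with weight $a$, and freezing, with weight $1-2a$. Every such $G$ is compatible with the configurations that have only $c$-vertices.

Colour the faces like a chessboard. Set $\omega_v=1$ if $v$ is frozen or if its break-up leaves the two black faces at $v$ connected. Define $\omega'_v$ in the same way for white faces. Then $\omega$ and $\omega'$ are bond configurations on the lattices of black and white faces. Write $k(\omega)$ and $k(\omega')$ for their numbers of components.

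The boundary of a set of faces is a union of clusters exactly when that set is a union of components of $\omega$ and $\omega'$. Such boundaries form a subgroup of index at most four among all unions of clusters. So, up to factors bounded above and below, the law $\mu$ of $G$ equals
$$\nu(G)\propto2^{k(\omega)+k(\omega')}\prod_vq(G_v), \tag{10}$$
where $q(G_v)$ is the weight of the decision at $v$.

Label the values $(\omega_v,\omega_v')=(0,1),(1,1),(1,0)$ by $-1,0,1$. Their conditional weights under $\nu$ are $2^Ia$, $1-2a$ and $2^{I'}a$. Here $I$ indicates that the two black faces at $v$ are not otherwise connected, and $I'$ is the same for white. Thus the heat-bath dynamics for $\nu$ is monotone.

Let $B$ be a box of radius $r\le L/10$ around $v$, and let $\nu_B^\pm$ be the measure in $B$ with all values outside set to $\pm1$. By Euler's formula, the pair $(1-\omega',\omega)$ then follows the self-dual Ashkin–Teller random-cluster measure, with wired or free boundary conditions and $\coth2J=1/a>2$. This is the regime $J<U$.

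In that regime, Dober, Glazman and Ott [13, Prop. 3.2] prove exponential relaxation of single-edge probabilities. In our notation,
$$\nu_B^+(G_v)-\nu_B^-(G_v)\le Ce^{-\gamma r}. \tag{11}$$

We now use the recursion of Martinelli and Olivieri [10]. Couple the rate-one heat-bath chains monotonically. Let $\rho(t)$ be the largest expected difference at a vertex between the top and bottom chains at time $t$.

These chains disagree somewhere in $B$ at time $t$ with probability at most $Cr^2\rho(t)$. In that case their expected difference at time $2t$ is at most $\rho(t)$.

Otherwise they agree in $B$ with the stationary chain. From then on they lie between the two chains run in $B$ from that stationary configuration, with boundary values $+1$ and $-1$. The laws of these two chains stay below $\nu_B^+$ and above $\nu_B^-$, respectively. Therefore
$$\rho(2t)\le Cr^2\rho(t)^2+Ce^{-\gamma r}.$$

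Comparison with the chains in a fixed large box shows, by (11), that $\rho(t)$ can be made as small as we like at a time independent of $L$. Taking $r\approx C\log(1/\rho(t))$ then gives $\rho(2t)\le\rho(t)^{3/2}$, until $\rho\le L^{-3}$. So the chain mixes in time $C\log^2L$. By (10),
$$\operatorname{Var}_\mu F\le C\log^2L\,\sum_vE\operatorname{Var}_\mu\big(F\mid(G_u)_{u\ne v}\big).$$

Take $F=E[f\mid G]$. Freezing a broken-up vertex leaves $F$ unchanged if its two strands are in the same cluster. If they are in distinct clusters $A$ and $A'$, it changes $F$ by $\pm\hat f_G(\{A,A'\})$.

All three conditional probabilities at $v$ are bounded below, so the last sum is at most $CN\,D(f)$. This gives $\tau\le CN\log^2L$ and completes the proof of Theorem 1. ∎

## 7. Performance at the Kosterlitz–Thouless Point

At $K_c$ we have $\omega'=1-\omega$. By (10) and Euler's formula, the law of $\omega$ is within bounded factors of the critical random-cluster measure with cluster weight 4 on the torus.

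Let $\phi$ be the infinite-volume measure. Let $\Delta(r)$ be the difference between the wired and free probabilities that the central edge of the box $\Lambda_r$ is open. We use three known results.

1. For every boundary condition on $\Lambda_{2r}$, the law in $\Lambda_r$ is within constant factors of $\phi$ (the mixing property; see [14]).
2. Let $\mathcal H$ be the event that $\Lambda_r$ is crossed horizontally. For edges $e$ in $\Lambda_{r/2}$, $\operatorname{Cov}_\phi(\omega_e,1_{\mathcal H})\ge\gamma\Delta(r)$ [15, Thm. 1.6(i)].
3. $\Delta(r)=r^{-1/2+o(1)}$ [12].

Take $r=\lfloor L/20\rfloor$, and let $X$ be the number of open edges in $\Lambda_r$. The remaining edge covariances with $1_{\mathcal H}$ are nonnegative by the FKG inequality. Hence
$$\operatorname{Var}_\mu X\ge\gamma\operatorname{Var}_\phi X\ge\gamma\operatorname{Cov}_\phi(X,1_{\mathcal H})^2\ge\gamma r^4\Delta(r)^2=L^{3-o(1)} .$$

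Following Li and Sokal [11], we use $f(\sigma)=E[X\mid\sigma]$ as a test function. Given $\sigma$, the $\omega_v$ are independent, so $E(X-f)^2\le N/4$. This gives both $\operatorname{Var}f\ge L^{3-o(1)}$ and $D(f)\le N/4$. Therefore $\tau\ge L^{1-o(1)}$.

For the single-cluster algorithm, let $\sigma'$ be $\sigma$ with the loop $C_0$ flipped. Put
$$M(\sigma,G)=\sum_v\big(\omega_v-E[\omega_v\mid\sigma]\big),$$
where $v$ runs over the vertices on $C_0$ that correspond to edges of $\Lambda_r$.

Follow $C_0$ along its arrows, revealing each break-up at the first visit. This exhibits $M$ as a stopped martingale whose increments have variance at most $1/4$. So $EM^2\le E|C_0|/4$.

The mean $E[\omega_v\mid\sigma]$ depends only on the arrows at $v$. Hence
$$f(\sigma')-f(\sigma)=M(\sigma,G)-M(\sigma',G).$$
The two terms on the right have the same law, so $D_1(f)\le E|C_0|/2$. It follows that
$$\tau_1\ge\operatorname{Var}f/N\ge L^{1-o(1)},$$
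which proves Theorem 2. ∎

## 8. Conclusions

For the F model, minimal freezing is necessary and sufficient for the loop algorithm to relax in polynomial time. The finite exponents measured in [1] with excess freezing cannot be the exponents of the slowest mode. Even with minimal freezing, the exponent at the transition is at least one.

The slow modes of Section 4 live in sectors of large flux, which are rare in equilibrium. We have not bounded how excess freezing affects relaxation within the typical sectors. The polynomial upper bounds are unlikely to be sharp, and our methods do not determine $z$ in the massless phase.
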